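\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\trie}{\mathcal{T}}
\newcommand{\ltree}{\mathcal{F}}
\newcommand{\str}{\mathsf{str}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\lps}{\mathsf{lps}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\chain}{\mathsf{chain}}
\newcommand{\inner}{\mathsf{inner}}
\newcommand{\childchar}{\mathsf{childchar}}
\newcommand{\LA}{\mathsf{LA}}
\newcommand{\MPal}{\mathsf{MPal}}
\newcommand{\DPal}{\mathsf{DPal}}
\newcommand{\eertree}{\mathsf{eertree}}

\title{Computing palindromes on a trie in linear time without suffix trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
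\maketitle

\begin{abstract}
A trie stores a set of strings as the paths of a rooted edge-labeled tree.
Mieno, Funakoshi, and Inenaga [ISAAC 2022] proved that the maximal palindromes and the distinct palindromes of a trie with $n$ edges can be found in $O(n)$ time and space over a polynomial-size integer alphabet.
Their proof is built on the suffix tree of the trie.
We give a simpler proof, by a deterministic algorithm that consists of one depth-first traversal and one bucketing pass.
Each node keeps a table of its palindromic suffixes, grouped by the preceding character, and obtains this table by copying that of an ancestor.
A short count shows that all the tables together have at most $3n+1$ entries.
Apart from radix sort, the only tool is level ancestor queries on a growing tree.
The algorithm also yields the eertree of the trie. When the children of each node are given in sorted order, it finds the maximal palindromes in $O(n)$ time over any ordered alphabet.
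\end{abstract}

\section{Introduction}

A \emph{palindrome} is a string equal to its own reversal.
There are two standard ways to describe the palindromes inside a string.
The \emph{maximal palindromes}, those that cannot be extended by one character on both sides, determine where palindromes occur. Manacher~\cite{Manacher} computes them in linear time.
The \emph{distinct palindromes} tell which palindromes occur.
A string of length $m$ has at most $m+1$ of them~\cite{DJP}, and Groult et al.~\cite{GPR} compute them in linear time over integer alphabets.

Both problems make sense for a \emph{trie}, where the substrings are the labels of vertical paths.
The amortized analyses used for strings fail there, because work paid for once on a path may be repeated in each branch below it.
For a trie with $n$ edges and height $h$, Funakoshi et al.~\cite{FNIBT} showed that both outputs have size $O(n)$ and gave $O(n\log h)$-time algorithms.
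Mieno, Funakoshi, and Inenaga~\cite{MFI} reached $O(n)$ time for polynomial-size integer alphabets.
Shibata et al.~\cite{Shibata} later treated tries that change online, with bounds that are superlinear for large alphabets.
To our knowledge, the algorithm of~\cite{MFI} is the only earlier linear-time solution.
It builds the suffix tree of the trie~\cite{Shibuya} and uses lowest common ancestor queries, level ancestor queries, and arrays for skipping runs of leaves.
It also needs separate procedures for palindromes at explicit and at implicit nodes of the suffix tree, the latter supported by two structural lemmas.

In this paper we prove the main theorem of~\cite{MFI} with no text index, no periodicity argument, and no such case distinction.
The proof rests on two points.
First, a character that precedes a palindromic suffix at a node either labels an edge leaving that node or witnesses a maximal palindrome.
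So we can afford to write down all these characters at every node.
Second, the table of a node differs in only two items from the table of a suitable ancestor, and a single level ancestor query finds that ancestor.
We import one data structure, for level ancestors under leaf insertions~\cite{Dietz,AH}.
It is more involved than the static version used in~\cite{MFI}, but it concerns only unlabeled trees.

The closest earlier technique is that of the \emph{direct links} of Rubinchik and Shur~\cite{RS}.
For each palindrome and character $c$, a direct link gives the longest proper palindromic suffix preceded by $c$, and these links are inherited along suffix links.
For large alphabets, explicit copying is avoided by persistent search trees in~\cite{RS}, and by persistent search trees or colored ancestor queries in~\cite{Shibata}.
Both papers also search a dictionary to follow an edge of the eertree.
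We show that plain copying takes linear total time on any trie, and that the dictionary is unnecessary.
Our count is the trie version of an observation of Nagashita and I~\cite{NI}: if the palindromic suffixes at a position of a string are grouped by preceding character, then all groups but at most one consist of maximal palindromes.
Reusing information from a mirrored position is Manacher's idea~\cite{Manacher}, and the particular position we use also appears in~\cite{NI}.

\section{Preliminaries}

\subsection{Strings and palindromes}

Let $\Sigma$ be an ordered alphabet, and let $\$\notin\Sigma$ be an extra smallest character.
The empty string $\varepsilon$ counts as a palindrome.
A suffix $p$ of a string $S$ is \emph{preceded by} $c$ in $S$ if $cp$ is a suffix of $\$S$.
Two standard facts follow directly from the definition of a palindrome.

\begin{observation}\label{obs:basic}
(a) A palindromic suffix of a palindrome $p$ is also a prefix of $p$.

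(b) Let $c\in\Sigma$, and let $p_1,\dots,p_k$ $(k\ge 0)$ be the palindromic suffixes of $S$ preceded by $c$, longest first.
Then the palindromic suffixes of $Sc$, longest first, are $cp_1c,\dots,cp_kc,\ c,\ \varepsilon$.
\end{observation}

\subsection{Tries and palindromes}

Throughout, $\trie$ is a \emph{trie} with root $r$ and $n\ge1$ edges: every edge carries a character of $\Sigma$, and no two edges from a node to its children carry the same one.
For a node $v$, let $d(v)$ be its depth, $\str(v)$ the label of the path from $r$ to $v$, and $\childchar(v)$ the set of labels of the edges to its children.
(Paths are read upward in~\cite{MFI}; for palindromes the direction is immaterial.)

For $0\le\ell\le d(v)$, the \emph{occurrence} $(v,\ell)$ is the downward path of $\ell$ edges ending at $v$.
It spells the suffix of $\str(v)$ of length $\ell$, and $\pre(v,\ell)$ denotes the character preceding that suffix in $\str(v)$.
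The set $\DPal(\trie)$ of \emph{distinct palindromes} consists of the palindromes spelled by occurrences. Each is to be reported by one of its occurrences.
The set $\MPal(\trie)$ of \emph{maximal palindromes} consists of the occurrences $(v,\ell)$ that spell a palindrome and satisfy
\[
  \pre(v,\ell)\notin\childchar(v).
\]
This condition holds in particular if $v$ is a leaf or the path starts at $r$.
We thus include the empty occurrences at the root and the leaves, which are not counted in~\cite{FNIBT,MFI} and can be dropped on output.

The next bound is due to Funakoshi et al.~\cite{FNIBT}. We include its proof.

\begin{lemma}\label{lem:mpal}
$|\MPal(\trie)|\le 2n+1$.
\end{lemma}

\begin{proof}
The \emph{center} of an occurrence is its middle node or middle edge, so there are $2n+1$ possible centers.
Let $(v,\ell)$ and $(v',\ell')$ be maximal palindromes with the same center and $\ell\le\ell'$.
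Trim $(v',\ell')$ equally at both ends to length $\ell$.
The result has the same upper half as $(v,\ell)$, because the way up from the center is unique.
The two paths therefore spell the same palindrome from the same starting node, and so they coincide, as $\trie$ is a trie.
If $\ell<\ell'$, this shows that $(v,\ell)$ can be extended, contrary to maximality.
Hence $(v,\ell)=(v',\ell')$.
\end{proof}

\subsection{Level ancestors in a growing tree}

We work on a word RAM with $\Theta(\log n)$-bit words.
In a rooted tree, the query $\LA(w,k)$ returns the node of depth $k$ on the path from the root to $w$, where the root has depth $0$.

\begin{theorem}[Dietz~\cite{Dietz}; Alstrup and Holm~\cite{AH}]\label{thm:la}
Starting from a one-node tree, any online sequence of $O(n)$ leaf insertions and $\LA$ queries can be executed deterministically in $O(n)$ total time and space.
\end{theorem}

\section{Algorithm for computing \texorpdfstring{$\DPal(\trie)$ and $\MPal(\trie)$}{DPal(T) and MPal(T)}}

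\subsection{Overview of the algorithm}

We store the palindromic suffixes of each $\str(v)$, grouped by their preceding characters.
A group whose character is in $\childchar(v)$ extends into the corresponding child, and any other group consists of maximal palindromes.
This already bounds the number $g(v)$ of nonempty groups at $v$.

\begin{lemma}\label{lem:groups}
$\sum_v g(v)\le 3n+1$.
\end{lemma}

\begin{proof}
At most $|\childchar(v)|$ groups at $v$ have their character in $\childchar(v)$.
Each remaining group contains a maximal palindrome ending at $v$.
Summing over $v$ gives at most $n+|\MPal(\trie)|$ groups, and Lemma~\ref{lem:mpal} applies.
\end{proof}

So we may spend $O(g(v))$ time at each node $v$.
Let $\lps(v)$ be the longest palindromic suffix of $\str(v)$.
We compute the following three items.

\begin{enumerate}
\item The length $\len(v)=|\lps(v)|$.

\item For $v\ne r$, a proper ancestor $\link(v)$ of $v$ in $\trie$ such that $\lps(\link(v))$ is the second longest palindromic suffix of $\str(v)$.
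The links are the parent pointers of a second tree $\ltree$, also rooted at $r$.
We write $\chain(v)=(v,\link(v),\dots,r)$ for the path from $v$ to the root of $\ltree$.

\item A table $G_v$, in which $G_v[c]$ lists, in chain order, the nodes $x\in\chain(v)$ with $\pre(v,\len(x))=c$.
\end{enumerate}

The existence of $\link(v)$ will follow from Lemma~\ref{lem:correct}.
Once it is defined, the palindromic suffixes of $\str(v)$ other than $\lps(v)$ are those of $\lps(\link(v))$, and hence those of $\str(\link(v))$.
Induction along the chain gives the following.

\begin{observation}\label{obs:chain}
The strings $\lps(x)$ for $x\in\chain(v)$ are exactly the palindromic suffixes of $\str(v)$, in strictly decreasing order of length.
In particular, if a palindromic suffix $q$ of $\str(v)$ has exactly $k$ proper palindromic suffixes, then $q=\lps(\LA(v,k))$, where the query is made in $\ltree$.
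\end{observation}

Thus the nonempty lists of $G_v$ represent the $g(v)$ groups at $v$.
We store $G_v$ as an array, sorted by character, of pointers to these lists.
The lists are singly linked. Their cells are never modified, and each cell records the length of the list that starts there.
Different tables can therefore share cells, and it takes $O(1)$ time to get the length of a list, to pop its first element, or to push a new first element.

\subsection{Preprocessing phase}

By radix sort, we replace the edge labels by their ranks in $[1..n]$ and order the children of every node by label.
We set $\len(r)=0$, let $G_r$ have the single list $G_r[\$]=(r)$, and initialize the structure of Theorem~\ref{thm:la} for the tree $\ltree$ with the single node $r$.

\subsection{Computing phase}

\paragraph*{Maximal palindromes.}
We traverse $\trie$ depth-first and keep the current root path in an array indexed by depth.
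This array gives, in $O(1)$ time, the ancestor of the current node at any depth and the character $\pre(x,\ell)$ for any node $x$ on the path.
The root performs only Step~4 below.
Any other node $v$, entered by an edge labeled $c$, receives from its parent $v'$ the possibly empty list $G_{v'}[c]=(u_1,\dots,u_k)$ and performs all four steps.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Visiting a node $v$}
\begin{enumerate}
\item Let $\ell$ and $\ell'$ be the first two terms of the sequence
\[
  \len(u_1)+2,\ \dots,\ \len(u_k)+2,\ 1,\ 0 .
\]
Set $\len(v)\leftarrow\ell$.

\item Let $w$ be the ancestor of $v$ in $\trie$ at depth $d(v)-\ell+\ell'$, and let $u=\LA(w,k)$ in $\ltree$.
Set $\link(v)\leftarrow u$ and insert $v$ into $\ltree$ as a child of $u$.

\item Copy the array $G_u$ to $G_v$.
Pop $u$ from $G_v[\pre(u,\ell')]$ and push it onto $G_v[\pre(v,\ell')]$.
Then push $v$ onto $G_v[\pre(v,\ell)]$.

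\item Merge the sorted keys of $G_v$ with the sorted set $\childchar(v)$.
For each key $b\notin\childchar(v)$, report $(v,\len(x))$ for all $x\in G_v[b]$.
Then visit each child, passing it the list for its edge label.
\end{enumerate}
\end{minipage}}
\end{center}

For example, suppose that the path $r=v_0,v_1,\dots,v_4$ spells $\mathtt{abaa}$.
The chain $(v_3,v_1,v_0)$ of $v_3$ represents $\mathtt{aba},\mathtt{a},\varepsilon$, and $v_4$ receives $G_{v_3}[\mathtt{a}]=(v_0)$.
So $k=1$, $\ell=2$, $\ell'=1$, $w=v_3$, and $u=\LA(v_3,1)=v_1$.
Step~3 turns the table $\{\$\colon(v_1),\ \mathtt{a}\colon(v_0)\}$ of $v_1$ into the table $\{\mathtt{a}\colon(v_1,v_0),\ \mathtt{b}\colon(v_4)\}$ of $v_4$.

\begin{lemma}\label{lem:correct}
The traversal computes $\len(v)$, $\link(v)$, and $G_v$ as specified, and reports each element of $\MPal(\trie)$ once and nothing else.
\end{lemma}

\begin{proof}
The data at the root are correct.
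Let $v\ne r$, and assume that the data at all its proper ancestors are correct.

\emph{Step 1.}
By Observations~\ref{obs:basic}(b) and~\ref{obs:chain}, the palindromic suffixes of $\str(v)$ are the $k+2$ strings
\begin{equation}\label{eq:suffixes}
  c\,\lps(u_1)\,c,\ \dots,\ c\,\lps(u_k)\,c,\ c,\ \varepsilon ,
\end{equation}
longest first.
Hence $\ell=|\lps(v)|$.
The second string $q$ in~\eqref{eq:suffixes} has length $\ell'$, and its proper palindromic suffixes are the $k$ strings after it.

\emph{Step 2.}
By Observation~\ref{obs:basic}(a), $q$ is a prefix of $\lps(v)$.
This prefix ends at $w$, so $q$ is a suffix of $\str(w)$.
Since $\ell'<\ell$, the node $w$ is a proper ancestor of $v$.
Observation~\ref{obs:chain}, applied to $w$, shows that $u=\LA(w,k)$ exists and that $\lps(u)=q$.
As $u\in\chain(w)$, it too is a proper ancestor of $v$ in $\trie$.

\emph{Step 3.}
Now $\chain(v)$ is $v$ followed by $\chain(u)$.
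For $x\in\chain(u)$ with $x\ne u$, the string $\lps(x)$ is a proper suffix of $q$.
Since $q$ is a suffix of both $\str(u)$ and $\str(v)$, we have $\pre(u,\len(x))=\pre(v,\len(x))$, so $x$ stays in its list.
Only $u$, which heads the list $G_u[\pre(u,\ell')]$, and the new node $v$ remain to be placed.
Step~3 puts them in the correct lists in chain order.

\emph{Step 4.}
At every node $v$, including the root, each palindromic suffix of $\str(v)$ is represented exactly once in $G_v$.
It is reported precisely when its preceding character is not in $\childchar(v)$, which is the definition of maximality.
\end{proof}

\paragraph*{Distinct palindromes.}
For a palindrome $p$, let $N(p)=\{v : \lps(v)=p\}$.
These sets are disjoint, and by Observation~\ref{obs:chain}, $N(p)$ is nonempty exactly when $p\in\DPal(\trie)$.
So it suffices to find the nonempty sets $N(p)$.

Introduce a formal symbol $\bot$, with the conventions $c\bot c=c$ and $N(\bot)=\{\bot\}$.
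When visiting $v\ne r$, record $\inner(v)=u_1$ if $k\ge1$, and $\inner(v)=\bot$ otherwise, and append $v$ to a list kept at $\inner(v)$.
By~\eqref{eq:suffixes}, for every $p\in\DPal(\trie)\cup\{\bot\}$ and every character $c$,
\begin{equation}\label{eq:classes}
  N(cpc)=\{\,v\ne r : \inner(v)\in N(p)\text{ and the edge into $v$ is labeled $c$}\,\}.
\end{equation}

After the traversal, report $\varepsilon$ and start a queue with $N(\bot)$ and $N(\varepsilon)=\{r\}$.
While the queue is nonempty, remove a set $N(p)$, collect the nodes $v$ with $\inner(v)\in N(p)$, and distribute them into buckets by the label of the edge into $v$.
By~\eqref{eq:classes}, the nonempty buckets are the nonempty sets $N(cpc)$.
Enqueue each of them and report $(v,\len(v))$ for one of its members $v$.
One array of $n$ buckets serves all rounds, since we remember which buckets were used and clear only those.

Every nonempty palindrome in $\DPal(\trie)$ has the form $cpc$ for a unique $c$ and a unique $p\in\DPal(\trie)\cup\{\bot\}$.
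By induction on length, each is therefore reported exactly once.

\medskip
We arrive at the main theorem of~\cite{MFI}.

\begin{theorem}\label{thm:main}
Let $\trie$ be a trie with $n$ edges whose labels come from an integer alphabet of size polynomial in $n$.
A deterministic algorithm computes $\MPal(\trie)$ and $\DPal(\trie)$ in $O(n)$ time and space.
\end{theorem}

\begin{proof}
Correctness was shown above, and the preprocessing takes $O(n)$ time.
At each node, Steps~1 and~2 take constant time plus one query and one insertion in $\ltree$.
These cost $O(n)$ in total by Theorem~\ref{thm:la}.
In Step~3, at most one list becomes empty, so $g(u)\le g(v)+1$.
The copy and the three updates, each done by scanning the array, thus take $O(g(v))$ time.
Step~4 takes $O(g(v)+|\childchar(v)|)$ time plus constant time per reported palindrome, not counting the visits to the children.
By Lemmas~\ref{lem:mpal} and~\ref{lem:groups}, the whole traversal takes $O(n)$ time.
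The bucketing pass also takes $O(n)$ time, because each non-root node is collected once and lies in one enqueued set.
The space consists of $O(n)$ table entries, at most two new list cells per node, the structure for $\ltree$, and $O(n)$ words for the remaining arrays and lists.
\end{proof}

\subsection{Computing \texorpdfstring{$\eertree(\trie)$}{eertree(T)}}

The \emph{eertree}~\cite{RS,MFI} of $\trie$ has node set $\DPal(\trie)\cup\{\bot\}$ and an edge labeled $c$ from $p$ to $cpc$ whenever both are nodes.
The suffix link of a nonempty palindrome leads to its longest proper palindromic suffix, and those of $\varepsilon$ and $\bot$ lead to $\bot$.
We recover a second result of~\cite{MFI}.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, $\eertree(\trie)$ can be built in $O(n)$ time and space, with sorted edges and with suffix links.
\end{corollary}

\begin{proof}
The bucketing pass produces the nodes and edges, and one radix sort orders the edges.
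For a nonempty palindrome $p$, take any $v\in N(p)$.
The suffix link of $p$ leads to the palindrome $q$ with $\link(v)\in N(q)$.
\end{proof}

\section{Conclusions and open questions}

We have reproved the linear time bound for maximal and distinct palindromes on a trie, using explicitly copied tables in place of the suffix tree.

Mieno et al.~\cite{MFI} ask whether linear time is possible over general ordered alphabets.
Our traversal only compares characters, so the answer is yes for $\MPal(\trie)$ when the children of each node are given in sorted order.
Otherwise, sorting them first gives $O(n\log(\Delta+1))$ time, where $\Delta$ is the largest number of children of a node.
For $\DPal(\trie)$, linear time is impossible in the comparison model even on a path: counting the palindromes of length one decides element distinctness, which takes $\Omega(n\log n)$ comparisons.

We do not know whether the level ancestor query in Step~2 can be replaced by an elementary operation while keeping the algorithm deterministic and linear in time and space.

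\end{document}
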